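\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathbf m}
\newcommand{\e}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Transonic flows with vorticity through infinitely long nozzles]{Global Steady Transonic Flows with Vorticity through Infinitely Long Nozzles}
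\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of global steady transonic flows, with vorticity and variable entropy, through general two-dimensional infinitely long nozzles. The flows conserve mass, energy, entropy, and transverse momentum, and the balance of axial momentum serves as the entropy inequality. For $1<\gamma<2$, Lipschitz walls, and Lipschitz incoming shear flows of Mach number below $\sqrt{(\gamma-1)/(2\gamma)}$, a solution exists for every mass flux until the nozzle chokes. Shocks, supersonic regions, stagnation, and vacuum are all allowed, and no a priori bound on the approximate solutions is assumed. The main step is a compensated compactness theorem that holds from stagnation, across the sonic line, up to the vacuum.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with steady flows through general infinitely long nozzles when the flow is not required to be subsonic, irrotational, or of uniform entropy. For a polytropic gas in the plane, the steady full Euler equations are
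\begin{align}
&(\rho u)_x+(\rho v)_y=0,\label{mass}\\
&(\rho u^2+p)_x+(\rho uv)_y=0,\label{xmom}\\
&(\rho uv)_x+(\rho v^2+p)_y=0,\label{ymom}\\
&(\rho uB)_x+(\rho vB)_y=0.\label{energy}
\end{align}
Here $\rho$ is the density, $(u,v)$ the velocity, and $p$ the pressure. The Bernoulli function, the entropy function, and the Mach number are given by
\[
B=\frac{u^2+v^2}2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac{\gamma p}{(\gamma-1)\rho^\gamma},\qquad M^2=\frac{\rho(u^2+v^2)}{\gamma p}.
\]

The nozzle is $\Omega=\{(x,y):f_1(x)<y<f_2(x)\}$, with walls $W_i=\{y=f_i(x)\}$ and width $d=f_2-f_1$. We assume only that
\begin{equation}\label{walls}
f_i'\in L^1(\R)\cap L^\infty(\R),\qquad \inf d>0,\qquad f_1(-\infty)=0,\quad f_2(-\infty)=1 .
\end{equation}
The incoming flow is a shear flow $U=(\rho_0(y),u_0(y),0,p_0)$, where $p_0>0$ is constant and $\rho_0,u_0$ are positive Lipschitz functions on $[0,1]$. Let $B_0,S_0,M_0$ be the corresponding functions of $y$, and let $P_0=p_0(1+\frac{\gamma-1}2M_0^2)^{\gamma/(\gamma-1)}$ be the stagnation pressure. We assume that
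\begin{equation}\label{slow}
M_0(y)^2<\frac{\gamma-1}{2\gamma}\qquad\text{for }y\in[0,1].
\end{equation}
For air this bound on $M_0$ is about $0.378$.

For smooth flows with $\rho u>0$, equation \eqref{xmom} can be exchanged for
\begin{equation}\label{entr}
(\rho uS)_x+(\rho vS)_y=0 .
\end{equation}
The stream function equation of Chen--Deng--Xiang \cite{CDX} is derived from \eqref{mass}, \eqref{ymom}, \eqref{energy}, and \eqref{entr}. We solve these same four conservation laws in the presence of shocks, and keep \eqref{xmom} as an inequality. This is the steady counterpart of the usual isentropic treatment of shocks, in which entropy is transported and the energy equation becomes an inequality.

\medskip
{\bf Problem 1}. {\it Find bounded measurable functions $(\rho,u,v,p)$ on $\Omega$, with $\rho,u,p\ge0$, and a Lipschitz streamline label $\Lambda:\overline\Omega\to[0,1]$ such that:
\begin{itemize}
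\item[(a)] $\rho(u,v)=(\rho_0u_0)(\Lambda)\,(\Lambda_y,-\Lambda_x)$, with $\Lambda=0$ on $W_1$ and $\Lambda=1$ on $W_2$;
\item[(b)] $p=\frac{\gamma-1}\gamma S_0(\Lambda)\rho^\gamma$ and $\frac12(u^2+v^2)+S_0(\Lambda)\rho^{\gamma-1}=B_0(\Lambda)$;
\item[(c)] in the sense of distributions, \eqref{ymom} holds and
\begin{equation}\label{ineq}
(\rho u^2+p)_x+(\rho uv)_y=\mathsf D\qquad\text{for a finite measure }\mathsf D\ge0;
\end{equation}
\item[(d)] $(\rho,u,v,p)(x_0+\cdot,\cdot)\to U$ in $L^1_{\rm loc}(\R\times(0,1))$ as $x_0\to-\infty$.
\end{itemize}}
\medskip

Conditions (a) and (b) imply \eqref{mass}, \eqref{energy}, \eqref{entr}, and the slip condition on the walls. They also fix the mass flux to be $\int_0^1\rho_0u_0\,dy$. Set
\[
\F(x)=\int_{f_1(x)}^{f_2(x)}(\rho u^2+p)\,dy,\qquad \F_0=\int_0^1(\rho_0u_0^2+p_0)\,dy,\qquad \I=\int_0^1\rho_0u_0\sqrt{2B_0}\,dy .
\]
Thus $\F$ is the flow force, and $\I$ is the flow force that the incoming gas would have after expanding into a vacuum. Condition \eqref{slow} implies $\F_0>\I$. We call a solution \emph{choked} if $\F(+\infty)\le\I$.

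To vary the mass flux, let $U_t$, $0<t\le1$, be the shear flow with pressure $p_0$, Bernoulli function $B_0$, and velocity $tu_0$. Its mass flux increases continuously from zero to that of $U_1=U$.

\begin{theorem}[Main Theorem]\label{main}
Let $1<\gamma<2$, and let \eqref{walls} and \eqref{slow} hold. Then there is $t_*\in(0,1]$ with the following properties.
\begin{itemize}
\item[(i)] Existence: For every $t\in(0,t_*]$, {\rm Problem 1} has a solution with incoming flow $U_t$.
\item[(ii)] Critical mass flux: If $t_*<1$, there is a choked solution with incoming flow $U_{t_*}$.
\item[(iii)] Transonic behavior: If $d(+\infty)\ge1$, the solution in {\rm(ii)} is supersonic on a set of infinite area. More precisely, with $M=\infty$ at the vacuum,
\[
\liminf_{R\to\infty}\frac1R\,\big|\{M>1\}\cap\{0<x<R\}\big|>0 .
\]
\item[(iv)] Explicit criteria: We have $t_*=1$ if
\begin{equation}\label{crit}
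\F_0-\I>P_0(0)\int_\R\max(f_1',0)\,dx+P_0(1)\int_\R\max(-f_2',0)\,dx .
\end{equation}
We have $t_*<1$ if $\inf d<d_*$, where $d_*$, given in \eqref{consts}, is the width that the stream $U$ would occupy at sonic speed.
\end{itemize}
\end{theorem}

No smallness or sign condition is imposed on the vorticity, the entropy gradient, or the slopes of the walls, and the walls may have corners. In particular, every nozzle with $\inf d<d_*$ and $d(+\infty)\ge1$ carries a global flow that is subsonic at the far inlet and supersonic on a positive fraction of the outlet.

\begin{remark}
The measure $\mathsf D$ vanishes on every open set where the solution is Lipschitz and $\rho u>0$, so all of \eqref{mass}--\eqref{energy} hold there. On a smooth shock between states with $\rho u>0$, its density per unit mass flux is
\[
[u]+\Big\{\frac vu\Big\}[v]+\Big\{\frac1{\rho u}\Big\}[p],
\]
where brackets denote jumps and braces denote averages. This is the error of the trapezoidal rule for $du=-\frac vu\,dv-\frac{dp}{\rho u}$, so it is of third order in the shock strength. For a normal shock with $v=0$, it is positive exactly when the shock is compressive.
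\end{remark}

\begin{remark}
Theorem \ref{main} does not give solutions of the exact Rankine--Hugoniot conditions for \eqref{mass}--\eqref{energy}, in which shocks raise the entropy. We also do not prove uniqueness, show that $\mathsf D$ is carried by shock curves, or compare $t_*$ with the critical mass flux of the subsonic theory. When $d(+\infty)<1$, our notion of choking is weaker than the usual one.
\end{remark}

The subsonic nozzle problem goes back to Bers \cite{Bers}. Flows with small vorticity were constructed by Xie--Xin \cite{XX} and, for the full Euler equations, by Chen--Deng--Xiang \cite{CDX}. Large vorticity and contact discontinuities were treated by Du--Xie--Xin \cite{DXX}, Chen--Huang--Wang--Xiang \cite{CHWX}, and Chen--Deng--You \cite{CDY}. Subsonic-sonic limits were obtained in \cite{CDSW,CHW}. All of these results stop before a supersonic region appears. Transonic nozzle flows have been constructed near special flows or in slowly varying nozzles; see, for instance, Chen--Chen--Feldman \cite{CCF} and Wang--Xin \cite{WX}.

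For large transonic \emph{potential} flows, Morawetz \cite{M85,M95} proposed the use of compensated compactness. She assumed that the approximate solutions avoid stagnation and vacuum and have bounded flow angle. Chen--Slemrod--Wang \cite{CSW} removed the assumption on the vacuum for $\gamma<3$, but not the one on stagnation. Chen--Giron--Schulz \cite{CGS} obtained an unconditional existence theorem for $\gamma=3$ and flows that are supersonic everywhere, with an inequality in place of the slip condition. We know of no earlier existence theorem for rotational transonic flows in general nozzles.

The main differences from these works are as follows. First, the dissipation is estimated through the axial momentum, whose balance has no source term even when $B$ and $S$ vary. Second, this estimate controls only entropies that vanish at both the vacuum and the stagnation state, and we show that these suffice to reduce the Young measure (Theorem \ref{reduction}). The supersonic part of the reduction adapts the three-entropy argument of Lions--Perthame--Souganidis \cite{LPS} and Chen--LeFloch \cite{CL}. The subsonic part uses entropies that concentrate at an extreme point of the support, an idea of DiPerna \cite{DiP}. The form of the entropies and their separation of variables come from Morawetz's papers. Third, the inlet condition for the approximate solutions is chosen to bound $\F(-\infty)$ from below. Under \eqref{slow}, this single inequality determines the upstream state.

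The paper is organized as follows. In Section 2 we rewrite Problem 1 in terms of a stream function. In Section 3 we solve a viscous problem in truncated nozzles. Sections 4 and 5 contain the compactness theorem. In Section 6 we pass to the limit and study the far fields, and in Section 7 we prove Theorem \ref{main}.

\section{Reformulation of the Problem in Reduced Variables}

\subsection{Equations}
Following Crocco and Munk--Prim \cite{MP}, we use the reduced velocity
\[
w=\frac{(u,v)}{\sqrt{2B}}=q\e,\qquad \e=(\cos\theta,\sin\theta),\qquad (q,\theta)\in\K:=[0,1]\times[-\tfrac\pi2,\tfrac\pi2].
\]
Define
\[
\varpi(q)=(1-q^2)^{\frac\gamma{\gamma-1}},\qquad r(q)=\frac{2\gamma}{\gamma-1}(1-q^2)^{\frac1{\gamma-1}},\qquad j(q)=rq=-\varpi'(q).
\]
Then $M^2=-qr'/r=2q^2/((\gamma-1)(1-q^2))$. Stagnation is $q=0$, the vacuum is $q=1$, and the sonic state is $q_*=\sqrt{(\gamma-1)/(\gamma+1)}$. The function $j$ increases on $[0,q_*]$ and decreases on $[q_*,1]$. With $\e_1,\e_2$ the coordinate vectors, put
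\[
J=rw,\qquad T_i=w_iJ+\varpi\e_i,\qquad w^\perp=(-w_2,w_1),\qquad Q\times Q'=Q_1Q_2'-Q_2Q_1' .
\]

Let $q_0=u_0/\sqrt{2B_0}$ and $m=\int_0^1j(q_0)\,dy$. Let $h:[0,m]\to[0,1]$ be the inverse of $y\mapsto\int_0^yj(q_0)$, and set
\[
\bar q(\psi)=q_0(h(\psi)),\qquad P(\psi)=\frac{p_0}{\varpi(\bar q(\psi))}=P_0(h(\psi)).
\]
We extend $\bar q$ and $P$ continuously to $\R$ by constants. Then
\begin{equation}\label{consts}
\F_0=p_0+\int_0^mP\bar q\,d\psi,\qquad \I=\int_0^mP\,d\psi,\qquad d_*=\frac m{j(q_*)} .
\end{equation}
Passing to $U_t$ replaces $q_0$ by $tq_0$, which we indicate by a subscript $t$ when needed. We also allow $t=0$, with $m=0$, $\bar q\equiv0$, and $P\equiv p_0$. The functions $\bar q_t$ and $P_t$ are uniformly Lipschitz for $t\in[0,1]$ and depend continuously on $t$ in $L^\infty(\R)$.

\subsection{The condition on the incoming flow}
Condition \eqref{slow} says that $\bar q<q_\sharp:=\frac{\gamma-1}{\gamma+1}$. For $0\le q<1$,
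\begin{equation}\label{sharp}
\varpi(q)-(1-q)j(q)=\varpi(q)\Big(1-\frac{2\gamma}{\gamma-1}\,\frac q{1+q}\Big)>0\quad\Longleftrightarrow\quad q<q_\sharp .
\end{equation}
Consider $\Gamma(q,\bar q):=j(\bar q)^{-1}\int_{\bar q}^q\big(j(q')-j(\bar q)\big)dq'$. As a function of $q$, it decreases to a nondegenerate minimum at $\bar q$, then increases, and finally decreases to $\Gamma(1,\bar q)$, which is positive by \eqref{sharp}. Hence, for each fixed $t>0$,
\begin{equation}\label{Gamma}
\Gamma(q,\bar q(\psi))\ge c\,(q-\bar q(\psi))^2\qquad\text{for all }q\in[0,1].
\end{equation}
Throughout, $c$ and $C$ denote positive constants.

\subsection{Reformulation of Problem 1}
Write $p=P(\psi)\varpi(q)$ and $F_i=P(\psi)T_i$.

\medskip
{\bf Problem 2}. {\it Find a measurable map $(q,\theta):\Omega\to\K$, a Lipschitz function $\psi$, a finite measure $\mathsf D\ge0$ on $\overline\Omega$, and a wall pressure $p_w$ with $0\le p_w\le P(\psi)$ on $\partial\Omega$, such that
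\begin{gather}
(\psi_y,-\psi_x)=J,\qquad \psi|_{W_1}=0,\qquad\psi|_{W_2}=m,\label{P2a}\\
\int_\Omega F_i\cdot\nabla\varphi=\int_{\partial\Omega}p_wn_i\varphi-\delta_{i1}\int\varphi\,d\mathsf D,\qquad i=1,2,\label{P2b}
\end{gather}
for all Lipschitz $\varphi$ of bounded support, where $n$ is the outer normal, and such that
\begin{equation}\label{P2c}
\F(-\infty)\ge\F_0 .
\end{equation}}

Here $\F=\int F_1\cdot\e_1\,dy$. The limits $\F(\pm\infty)$ exist, because \eqref{P2b} shows that $\F'$ is a finite measure, with
\begin{equation}\label{Fprime}
\F'\ge-p_w|_{W_1}f_1'+p_w|_{W_2}f_2' .
\end{equation}
Since $\psi_y\ge0$, we have $0\le\psi\le m$. Given a solution of Problem 2 with $t>0$, set
\begin{equation}\label{recover}
\Lambda=h(\psi),\qquad (u,v)=\sqrt{2B_0(\Lambda)}\,w,\qquad \rho=\frac{P(\psi)r(q)}{2B_0(\Lambda)} .
\end{equation}
Then $F_1$ and $F_2$ are the two momentum fluxes, and conditions (a)--(c) of Problem 1 follow by substitution. Condition (d) is proved in Proposition \ref{upstream}.

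\section{Existence of Solutions of a Viscous Problem}

For $L\in\mathbb N$, let $\Omega_L=\Omega\cap\{|x|<L\}$ and $\V=\{\Phi\in H^1(\Omega_L):\Phi=0\text{ on }x=\pm L\}$, and put $\zeta=(x+L)/(2L)$. A field in $L^2(\Omega_L)$ is orthogonal to $\nabla\V$ if and only if it equals $(\psi_y,-\psi_x)$ for some $\psi\in H^1$ that is constant on each wall.

We parametrize the angle by $\tan\theta=\sinh z$, so that $\cos\theta=1/\cosh z$. Define
\[
\m=J+\ep\nabla q,\qquad R_i=P(\psi)\,\m\cdot\nabla w_i+\partial_ip,\qquad p=P(\psi)\varpi(q).
\]

\medskip
{\bf Problem 3} (Viscous Problem). {\it Given $t,q_+\in[0,1]$, find $q,\psi\in H^1(\Omega_L)$ and $z\in\V$ such that $0\le q\le1$ and
\begin{gather}
(\psi_y,-\psi_x)=\m,\qquad \psi|_{W_1}=0,\quad\psi|_{W_2}=m,\qquad q|_{x=-L}=\bar q(\psi),\quad q|_{x=L}=q_+,\label{P3a}\\
\int_{\Omega_L}\big(\ep\nabla z\cdot\nabla\Phi+\ep\sinh z\,\Phi+R_2\Phi\big)=0\qquad\text{for all }\Phi\in\V\cap L^\infty.\label{P3b}
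\end{gather}}

\begin{proposition}\label{exist}
For each $L$ there is $\ep_L\in(0,L^{-2})$ with the following property. If $\ep=\ep_L$ and $t_0\in(0,1]$, then {\rm Problem 3} is solvable either for $t=t_0$ and some $q_+$, or for $q_+=1$ and some $t\in[0,t_0]$.
\end{proposition}

\begin{proof}
1. {\it The map.} For $\lambda\in[0,1]$ let $(t,q_+)=(t_0,\lambda)$, and for $\lambda\in[1,2]$ let $(t,q_+)=((2-\lambda)t_0,1)$. Take $(q,z,\psi,\lambda)\in H^1\times\V\times H^1\times[0,2]$, and evaluate $w,J,\varpi$ at the truncation of $q$ to $[0,1]$.

Let $q^*$ be the unique element of $(1-\zeta)\bar q_t(\psi)+\zeta q_++\V$ for which $\m^*=J+\ep\nabla q^*$ is orthogonal to $\nabla\V$. Let $\psi^*$ be the stream function of $\m^*$ that vanishes on $W_1$, and let $m^*$ be its value on $W_2$. Let $z^*\in\V$ solve
\[
\int\ep\big(\nabla z^*\cdot\nabla\Phi+\sinh z^*\,\Phi\big)=\int\Big(P_t(\psi)w_2\,\m^*\cdot\nabla\Phi-\Phi\,\partial_y\big(P_t(\psi)\varpi\big)\Big),\qquad\Phi\in\V .
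\]
By Trudinger's inequality, $e^{|z|}$ is bounded in every $L^p$, $p<\infty$, on bounded subsets of $H^1$. Hence $z^*$ exists and is unique, as the minimizer of a strictly convex functional. Finally, let $\lambda^*$ be the point of $[0,2]$ nearest to $\lambda-(m^*-m_t)$.

2. {\it A fixed point.} Uniformly in $t_0$ and $\lambda$,
\[
\|q^*\|_{H^1}\le C_L(\ep^{-1}+\|\psi\|_{H^1}),\qquad \|\psi^*\|_{H^1}\le C_L(1+\ep\|\psi\|_{H^1}).
\]
Choose $\ep_L$ so that $C_L\ep_L\le\frac12$. The norm of $z^*$ is bounded in terms of those of $q$ and $\psi$. Thus a product of three closed balls with $[0,2]$ is mapped into itself. By Rellich's theorem and the uniqueness of $q^*$ and $z^*$, the map is weakly sequentially continuous. The Schauder--Tychonoff theorem gives a fixed point. Since $J=0$ where $q\notin(0,1)$, testing with $\min(q,0)$ and $\max(q-1,0)$ gives $0\le q\le1$. Since $P(\psi)\m$ is also orthogonal to $\nabla\V$, equation \eqref{P3b} holds.

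3. {\it The flux.} It remains to show that $m^*=m_t$. This is clear if $0<\lambda<2$. For $\Phi_\eta=\min(q/\eta,1)$, the bound $|J|\le Cq$ gives
\[
\int\m\cdot\nabla\Phi_\eta\ge-\frac1{4\ep\eta}\int_{\{q<\eta\}}|J|^2\to0\qquad\text{as }\eta\to0 .
\]
If $\lambda=0$, the left side equals $-m^*$ for small $\eta$. Then $m^*\le0<m_t$, which contradicts $\lambda^*=0$. If $\lambda=2$, the left side equals $m^*$, so $m^*\ge0=m_t$, and $\lambda^*=2$ forces equality.
\end{proof}

From now on $\ep=\ep_L$. Constants in the rest of this section do not depend on $L,t,q_+$.

\begin{lemma}\label{diss}
Let $\D_0=\ep\cosh z\,(|\nabla q|^2+|\nabla z|^2+\cosh z)$. Every solution of {\rm Problem 3} satisfies $\int_{\Omega_L}\D_0\le C$. Moreover, there is a function $\D$ with $c\D_0-C\ep\le\D\le C\D_0$ such that
\begin{equation}\label{R1}
\int\varphi R_1=\int\big(\varphi\D+\ep\sinh z\,\nabla z\cdot\nabla\varphi\big)\qquad\text{for all Lipschitz }\varphi\text{ on }\overline{\Omega_L}.
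\end{equation}
\end{lemma}

\begin{proof}
Write $R=(R_1,R_2)$. Since $\varpi'=-rq$ and $\nabla\psi=\m^\perp$,
\begin{equation}\label{key}
R_1+\sinh z\,R_2=\cosh z\ \e\cdot R,\qquad \e\cdot R=\ep P|\nabla q|^2+\ep\varpi P'\,\e\cdot(\nabla q)^\perp .
\end{equation}
Put $\D=\cosh z\ \e\cdot R+\ep\cosh z|\nabla z|^2+\ep\sinh^2z$. The pointwise bounds on $\D$ follow from Young's inequality. Let $z_K$ be the truncation of $z$ to $[-K,K]$. Testing \eqref{P3b} with $\sinh z_K$ gives
\[
\int\Big(\ep\cosh z|\nabla z_K|^2+\ep\sinh z\sinh z_K+\frac{\sinh z_K}{\sinh z}\cosh z\ \e\cdot R\Big)\le\|R_1\|_{L^1}<\infty .
\]
By Fatou's lemma, $\D_0$ is integrable, and hence so is $\sinh z\,R_2$. Testing with $\varphi\sinh z_K$ and letting $K\to\infty$ now gives \eqref{R1}.

If $\varphi=\varphi(x)$, then $\varphi w_1-\varphi(-L)(1-\zeta)\bar q(\psi)-\varphi(L)\zeta q_+$ belongs to $\V$. Its gradient is therefore orthogonal to $P(\psi)\m$, and we obtain
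\begin{equation}\label{force}
\int\varphi R_1=\varphi(L)\F^+-\varphi(-L)\F^--\int\varphi'(Pw_1\psi_y+p)+\int_{-L}^L\varphi\,\big(p|_{W_1}f_1'-p|_{W_2}f_2'\big)dx,
\end{equation}
where
\[
\F^-=p_0\,d(-L)+\int_0^mP\bar q\,d\psi,\qquad \F^+=q_+\I+\varpi(q_+)\int_{\{x=L\}}P(\psi)\,dy .
\]
For $\varphi=1$, the right side of \eqref{force} is bounded by \eqref{walls}. Since $\ep|\Omega_L|\le C/L$, the bound on $\int\D_0$ follows.
\end{proof}

By H\"older's inequality, Lemma \ref{diss} implies
\begin{equation}\label{small}
\big\|\ep(|\nabla q|+|\nabla z|+\cosh z)\big\|_{L^2}\le C\ep^{1/2},\qquad \|\ep\cosh z\,\nabla z\|_{L^{4/3}}\le C\ep^{1/4}.
\end{equation}

An \emph{entropy} is a vector field $Q=aJ+bw^\perp$ whose coefficients $a(q,\theta)$, $b(q,\theta)$, possibly complex, solve
\begin{equation}\label{ent}
qb_q=-ra_\theta,\qquad rqa_q=(1-M^2)b_\theta .
\end{equation}
Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives along $\e$ and $\e^\perp$. Then $\dv J=r(1-M^2)\partial_\parallel q+rq\partial_\perp\theta$ and $\curl w=q\partial_\parallel\theta-\partial_\perp q$. Hence
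\begin{equation}\label{divQ}
\dv Q=A\dv J-rq\beta\curl w,\qquad A=a+\frac{b_\theta}r,\qquad \beta=\frac1q\Big(\frac br-a_\theta\Big).
\end{equation}
We call $Q$ \emph{admissible} if $Q\in C^1(\K)$ and $A,\beta$ are Lipschitz on $\K$.

\begin{lemma}\label{murat}
Along any sequence of solutions of {\rm Problem 3} with $L\to\infty$, the distributions $\dv F_1$, $\dv F_2$, and $\dv Q$ for each admissible $Q$ are precompact in $H^{-1}_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
All these fields are bounded. By Murat's lemma in its interpolation form \cite{Tartar,Daf}, it suffices to write each divergence as a term bounded in $L^1_{\rm loc}$ plus the divergence of a field that tends to zero in $L^{4/3}_{\rm loc}$. For $\dv F_i=R_i-\dv(\ep Pw_i\nabla q)$, this follows from \eqref{P3b}, \eqref{R1}, and \eqref{small}.

For $Q$ we use \eqref{divQ}. First, $A\dv J=-\dv(\ep A\nabla q)+\ep\nabla A\cdot\nabla q$ has the required form. Next, $J\cdot\nabla w_2+\varpi_y=rw_1\curl w$. With $\Phi=\beta\cosh z/P$, this gives
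\[
rq\beta\curl w=\Phi\big(R_2-\ep P\nabla q\cdot\nabla w_2-P'\varpi(rw_1+\ep q_x)\big)=\Phi R_2+O(1+\D_0).
\]
Truncating $z$ in \eqref{P3b} as before, we find $\Phi R_2=\dv(\ep\Phi\nabla z)-\ep\nabla\Phi\cdot\nabla z-\ep\Phi\sinh z$. The last two terms are $O(\D_0)$, because $|\nabla\Phi|\le C\cosh z\,(1+|\nabla q|+|\nabla z|)$. The first is covered by \eqref{small}.
\end{proof}

\section{Reduction of Young Measures: The Subsonic Region}

For a probability measure $\nu$ on $\K$, write $\la\cdot\ra=\int\cdot\,d\nu$. This section and the next prove the following result. The physical coordinates play no role in them, and we reuse the letters $x,y,t$.

\begin{theorem}\label{reduction}
Let $1<\gamma<2$. Suppose that
\begin{equation}\label{comm}
\la Q\times Q'\ra=\la Q\ra\times\la Q'\ra
\end{equation}
for all admissible $Q,Q'$, and also for the pair $T_1,T_2$. Then $\nu$ is a point mass, or is carried by $\{q=0\}$, or is carried by $\{q=1\}$.
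\end{theorem}

For $Q\in\mathbb C^2$ put $[Q]=\frac1{2i}\overline Q\times Q$. Then
\begin{equation}\label{bracket}
4[Q]=|Q_1-iQ_2|^2-|Q_1+iQ_2|^2,\qquad [aJ+bw^\perp]=rq^2\im(\bar ab).
\end{equation}
Relation \eqref{comm} for the pair $\overline Q,Q$ gives
\begin{equation}\label{herm}
\la[Q]\ra=[\la Q\ra]\le|\la Q\ra|^2 .
\end{equation}
We also set $\kappa=\sqrt{|M^2-1|}/r$.

\subsection{Admissible entropies}
For an entire function $g$, define
\[
a=\sum_{n\ge0}a^{(n)}(q)\,\partial_\theta^{2n}g,\qquad b=r\sum_{n\ge0}b^{(n)}(q)\,\partial_\theta^{2n+1}g,
\]
where
\[
a^{(0)}=1,\qquad b^{(n)}=\frac1r\int_q^1ra^{(n)}\frac{dq'}{q'},\qquad a^{(n+1)}=\int_q^1(M^2-1)b^{(n)}\frac{dq'}{q'} .
\]
Fix $q_1>0$. Since $r$ decreases and $M^2\le C/(1-q)$, induction gives, on $[q_1,1]$,
\[
|a^{(n)}|\le\frac{C^{2n}(1-q)^n}{(n!)^2},\qquad |b^{(n)}|\le\frac{C^{2n+1}(1-q)^{n+1}}{n!\,(n+1)!}.
\]
The $C^1$ norms of these coefficients are thus at most $C^{n+1}/(2n)!$. By Cauchy's estimates, $(a,b)$ solves \eqref{ent} with $(a,b)=(g,0)$ at $q=1$. The functions $a$ and $b/r$ are entire in $\theta$ and $C^1$ in $q\in(0,1]$, and
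\begin{equation}\label{cauchy}
|a|+|b/r|\le C\sup_{|\zeta|\le C}|g(\theta+\zeta)|\qquad\text{for }q\ge q_1,\ \theta\in\mathbb C,\qquad C=C(q_1).
\end{equation}
We denote this entropy by $Q_g$ and set $Q_g=0$ at $q=0$. For $g=e^{ik\theta}$, $k\in\mathbb C$, we write $Q^k$, with coefficients $(a_k(q),b_k(q))e^{ik\theta}$.

Now fix $q_1\in(0,q_*)$. For $0<q<q_*$, set
\[
s=\int_q^{q_1}\sqrt{1-M^2}\,\frac{dq'}{q'},\qquad X_\pm=\kappa^{-1/2}a\mp i\kappa^{1/2}b,\qquad\hat\alpha=-\frac{\kappa_s}{2\kappa}.
\]
For $s\ge0$ we have $q\asymp e^{-s}$. Also $\hat\alpha=O(e^{-4s})$, because the $q^2$ terms in $\log\kappa$ cancel. Moreover,
\begin{equation}\label{Xpm}
\partial_sX_\pm=\mp i\partial_\theta X_\pm+\hat\alpha X_\mp,\qquad 4[Q]=rq^2(|X_+|^2-|X_-|^2).
\end{equation}
Let $X_\pm(y,s)$ denote the values at the complex angle $\theta-iy$. Then \eqref{Xpm} is a hyperbolic system in $(y,s)$:
\begin{equation}\label{volt}
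X_\pm(y,s)=X_\pm(y\pm s,0)+\int_0^s\hat\alpha(s')X_\mp(y\pm(s-s'),s')\,ds' .
\end{equation}
Since $\hat\alpha$ is integrable, Gronwall's inequality gives, for $X=(X_+,X_-)$,
\begin{equation}\label{speed}
|X(y,s)|\le C\sup_{|y'-y|\le s}|X(y',0)|\qquad(s\ge0).
\end{equation}

\begin{lemma}\label{gauss}
If $g=e^{ik\theta+\eta\theta^2}$ with $k\in\mathbb C$ and $\eta>0$, then $Q_g$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{cauchy}, $|X(y,0)|\le Ce^{-3|y|}$. Inserting \eqref{speed} into \eqref{volt}, we get
\[
|X_\pm(0,s)|\le Ce^{-3s}+C\int_0^se^{-4s'}\min\big(1,e^{-3(s-2s')}\big)ds'\le Ce^{-2s}.
\]
This holds locally uniformly in $\theta\in\mathbb C$. Hence $a$, $b$, and their $\theta$-derivatives are $O(q^2)$. By \eqref{ent}, the $q$-derivatives of these functions are $O(q)$. The claim follows from the formulas in \eqref{divQ}.
\end{proof}

\subsection{Mass near the stagnation state}

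\begin{lemma}\label{moments}
Under the assumptions of Theorem {\rm\ref{reduction}}, $\int_{\{q>0\}}q^{-N}d\nu<\infty$ for every $N$, and \eqref{comm} holds for all pairs $Q^k,Q^{k'}$ with $k,k'\in\mathbb C$.
\end{lemma}

\begin{proof}
1. Let $X^k_\pm(s)e^{ik\theta}$ correspond to $Q^k$. By \eqref{speed}, $|X^k|\le Ce^{|\re k|s}$. Hence $e^{-ks}X_+^k(s)$ converges as $s\to\infty$, locally uniformly in $\re k>-1$, to a holomorphic function $\mathsf c(k)$. Since $a_0=1$ and $b_0=0$, we have $\mathsf c(0)\ne0$.

Suppose that $\int_{\{0<s<\infty\}}q^2e^{2Ns}d\nu=\infty$ for some $N>0$. Choose $k$ with $\re k=N$ so that $\mathsf c$ has no zero on the segment $[k-N,k]$. For a large integer $n$, let $\eta=N/(2n)$, $g=e^{ik\theta+\eta\theta^2}$, and $Q=Q_g$. Define a nondecreasing weight by
\[
\W(y)=e^{Ny}\ \ (y\le0),\qquad \W(y)=e^{Ny-\eta y^2}\ \ (0\le y\le n),\qquad \W(y)=\W(n)\ \ (y\ge n).
\]
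The constants below do not depend on $n$.

2. By \eqref{cauchy} and \eqref{speed}, $|X(y,s)|\le C\W(y+s)$. Splitting the integral in \eqref{volt} at $s/2$ gives
\[
|X_-(0,s)|\le C+Ce^{-2s}\W(s).
\]
For $0\le y\le n$ and bounded $\zeta$, we have $g(\theta-iy+\zeta)=g(\theta-iy)\big(e^{i(k-2\eta y)\zeta}+O(\eta)\big)$. Thus, for fixed $s_0$, estimate \eqref{cauchy} gives
\[
X_+(y,s_0)=g(\theta-iy)\big(X_+^{k-2\eta y}(s_0)+O_{s_0}(\eta)\big).
\]
Also $X_+(0,s)=X_+(s-s_0,s_0)+O(e^{-4s_0}\W(s))$ for $s\ge s_0$. If $s_0$ is large, and then $n$ is large, it follows that
\[
|X_+(0,s)|\ge c\,\W(s)\qquad\text{for }s_0\le s\le n,
\]
with $c$ independent of $s_0$.

3. Let $Z_n=\int_{\{s_0<s<\infty\}}q^2\W(s)^2d\nu$. By Fatou's lemma, $Z_n\to\infty$. The tails $\mathsf t_n=\int_{\{n<s<\infty\}}q^2d\nu$ are positive and $O(e^{-2n})$, so $\mathsf t_n\le\frac12\mathsf t_{n-1}$ for infinitely many $n$. For these $n$, the set $\{s_0<s\le n\}$ contributes a fixed fraction of $Z_n$. Where $q$ is at least its value at $s=s_0$, we have $|Q|\le C(s_0)$. Hence \eqref{herm}, \eqref{Xpm}, and the Cauchy--Schwarz inequality give
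\[
(c-Ce^{-4s_0})Z_n\le C(s_0)+C\,\nu(s_0<s<\infty)\,Z_n .
\]
For large $s_0$ this contradicts $Z_n\to\infty$, and the first assertion follows.

4. For any $k$ and $0<\eta\le1$, the entropies of Lemma \ref{gauss} are bounded by $Cq^{-|k|}$, uniformly in $\eta$, by \eqref{cauchy} and \eqref{speed}. They tend to $Q^k$ pointwise as $\eta\to0$. Dominated convergence proves the second assertion.
\end{proof}

\begin{proposition}\label{sub}
If in addition $\nu(0<q<q_*)>0$, then $\nu$ is a point mass.
\end{proposition}

\begin{proof}
Take $k=N-i$ with $N\to+\infty$.

1. {\it The mode cannot decay exponentially.} Let primes denote derivatives in $\varsigma=\int_q^1r\,dq'/q'$, and let $K=(1-M^2)/r^2$. Then $b_k'=ika_k$ and $a_k'=-ikKb_k$, so $\re(\bar ka_k\bar b_k)'=2N|a_k|^2$. Hence
\[
\int_0^\varsigma|a_k|^2\le|a_kb_k|(\varsigma).
\]
Integrate the two equations, using $|K|\,|d\varsigma|\le|d(1/r)|+|dq|/(rq)$. We find, locally uniformly in $q\in(0,q_*)$,
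\begin{equation}\label{nodecay}
\sup_{q'\ge q}|Q^k(q',\cdot)|\le CN^2|X^k(q)| .
\end{equation}

2. {\it The mode grows.} We have $\partial_sX^k_\pm=\pm kX^k_\pm+\hat\alpha X^k_\mp$. If $|X^k_-|\ge2|X^k_+|$ on a fixed subsonic interval, then $|X^k|$ decreases by a factor $e^{-cN}$ across it, contrary to \eqref{nodecay}. So for large $N$, the ratio $\varrho=X_-^k/X_+^k$ satisfies $|\varrho|\le2$ somewhere in that interval. Since $\varrho_s=-2k\varrho+\hat\alpha(1-\varrho^2)$, for each $q_2<q_*$ we get
\[
\varrho=O(1/N),\qquad\partial_s\log|X_+^k|=N+O(1),\qquad[Q^k]\ge c|Q^k|^2\qquad\text{on }0<q\le q_2 .
\]
Together with \eqref{nodecay}, this gives $\sup_{q\ge q''}|Q^k|\le e^{-cN}\inf_{0<q\le q'}|Q^k|$ for large $N$, whenever $0<q'<q''<q_*$.

3. {\it The lowest speed.} Let $\underline q<q_*$ be the essential infimum of $q$ on $\{q>0\}$, and fix $q_2\in(\underline q,q_*)$. Step 2 and \eqref{herm} give $\nu(0<q<q'')\ge c$ for every $q''\in(\underline q,q_2)$, with $c$ independent of $q''$. Hence $\underline q>0$, and the restriction $\nu_0$ of $\nu$ to $\{q=\underline q\}$ is nonzero.

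Divide $Q^k$ by $b_k(\underline q)$. The resulting entropy $Q$ is uniformly bounded on the support of $\nu$ and tends to zero off $\{q=\underline q\}$. On that set, with $\mathsf b=\sqrt{1-M^2}\in(0,1)$,
\[
Q_1\mp iQ_2=-i\underline q(\mathsf b\pm1)e^{\theta+i(N\mp1)\theta}+o(1).
\]
Let $\mathsf v(N)=\int e^{2\theta}d\nu_0-\big|\int e^{\theta+iN\theta}d\nu_0\big|^2\ge0$. The equality in \eqref{herm} and \eqref{bracket} give
\[
(1+\mathsf b)^2\mathsf v(N-1)=(1-\mathsf b)^2\mathsf v(N+1)+o(1).
\]
Taking upper limits shows that $\mathsf v(N)\to0$. Thus $\int e^{2\theta}d\nu_0\le(\int e^\theta d\nu_0)^2$. This forces $\nu_0$ to have mass one and $\theta$ to be constant.
\end{proof}

\section{Reduction of Young Measures: The Supersonic Region}

We may now assume that $\nu$ is carried by $\{q=0\}\cup\{q\ge q_*\}$. Every entropy in this section is a superposition of the $Q^k$, $k\in\R$, that converges uniformly on this set. Thus it vanishes at $q=0$ and $q=1$, and \eqref{comm} applies by Lemma \ref{moments}.

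For $q\ge q_*$ set
\[
\tau=\int_q^1\sqrt{M^2-1}\,\frac{dq'}{q'}\in[0,\tau_*],\qquad\sigma=\tau_*-\tau,\qquad\ell=\min(\tau,\sigma),\qquad\mu=\frac{\gamma+1}{2(\gamma-1)}>\frac32 .
\]
The vacuum is $\tau=0$ and the sonic line is $\sigma=0$. System \eqref{ent} reads $a_\tau=\kappa b_\theta$, $b_\tau=\kappa^{-1}a_\theta$. For $X=\kappa^{-1/2}a+\kappa^{1/2}b$ and $Y=\kappa^{-1/2}a-\kappa^{1/2}b$, it becomes
\begin{equation}\label{XY}
X_\tau-X_\theta=\alpha Y,\qquad Y_\tau+Y_\theta=\alpha X,\qquad\alpha=-\frac{\kappa_\tau}{2\kappa}=\frac{(\gamma+1)M^4}{4(M^2-1)^{3/2}} .
\end{equation}
We have $\im(\bar ab)=\frac12\im(X\overline Y)$, and
\[
r\asymp\tau^{2\mu-1},\qquad\kappa\asymp\tau^{-2\mu}\sigma^{1/3},\qquad\alpha\asymp\ell^{-1},\qquad|\partial_\tau^n\alpha|\le C_n\ell^{-1-n}.
\]
For $N\ge1$, let $\kappa_N=\kappa+N^{-1/3}$ and $\|(a,b)\|_N=\kappa_N^{-1/2}|a|+\kappa_N^{1/2}|b|$. We also write $\|Q\|_N$ for this norm. It is comparable to $|X|+|Y|$ when $N\sigma\ge1$, and
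\begin{equation}\label{norms}
|Q\times Q'|\le r\|Q\|_N\|Q'\|_N,\qquad|Q|^2\le C(r^2\kappa_N+\kappa_N^{-1})\|Q\|_N^2 .
\end{equation}

\subsection{High-frequency modes}
Fix $\eta>0$ with $(1-4\eta)\mu>\frac32$. For large $N$, set
\[
\tau_1=N^{-1+\eta},\qquad\delta=N^{-1+3\eta},\qquad\Delta=N^{-1+4\eta},\qquad D_N=\{k\in\mathbb C:|k-N|<1/\tau_1\}.
\]

\begin{lemma}\label{modes}
\begin{itemize}
\item[(i)] For real $|k|\ge1$ and all $\tau$, $\|Q^k\|_{|k|}\le C|k|^{-\mu}$.
\item[(ii)] For $\tau\ge\tau_1$ there are pairs $Z_\pm(k,\tau)$, holomorphic in $k\in D_N$ with $\|Z_\pm\|_N\le C$, such that for real $k\in D_N$,
\[
\big\|N^\mu(a_k,b_k)-e^{ik\tau}Z_+-e^{-ik\tau}Z_-\big\|_N\le CN^{-10}.
\]
Where $\ell\ge\tau_1$, the $Y$-component of $Z_+$ and the $X$-component of $Z_-$ are $O(\alpha/N)$ on $D_N$.
\item[(iii)] Both pairs $(a,b)=Z_\pm(N,\tau)$ satisfy $\im(\bar ab)\ge c\min(1,\alpha/N)$.
\end{itemize}
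\end{lemma}

\begin{proof}
1. {\it The interior.} Fix an integer $n_0\ge10/\eta$. Define real functions by
\[
X_0=1,\quad Y_0=0,\qquad 2Y_{n+1}=\alpha X_n-Y_n',\qquad X_{n+1}=\int_{\tau_*/2}^\tau\alpha Y_{n+1}.
\]
Then $X_n,Y_n=O(\ell^{-n})$ and $Y_1=\alpha/2$. Let $H_k^+=e^{ik\tau}\sum_{n\le n_0}(ik)^{-n}(X_n,Y_n)$, and let $H^-_k$ be $H^+_{-k}$ with its components exchanged. These solve \eqref{XY}, with $\partial_\theta=ik$, up to a relative error $O(|k|^{-n_0}\ell^{-n_0-1})$. They form a basis where $|k|\ell\ge\lambda$, for a large constant $\lambda$.

By variation of constants, the coefficient vector of an exact solution in this basis changes by a relative amount $O((|k|\ell_0)^{-n_0})$ on any interval where $\ell\ge\ell_0\ge\lambda/|k|$. This holds for real $k$. It also holds for $k\in D_N$ on intervals of length at most $\tau_1$, once the exponentials are normalized at an endpoint.

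2. {\it The two ends.} The function $E=|a_k|^2+|\kappa b_k|^2$ satisfies $E(0)=1$ and
\[
|E_\tau+4\alpha|\kappa b_k|^2|\le2|\im k|E .
\]
Hence $E\le C$ for $|k|\tau\le\lambda$. Then $|a_k|\ge\frac12$ for $|k|\tau\le c$, and $E_\tau\ge-CE/\tau$ gives $E\ge c$ for $|k|\tau\le\lambda$. Thus $|X|+|Y|\le C|k|^{-\mu}$ in this zone, and $|X|+|Y|\asymp|k|^{-\mu}$ at its edge.

In the zone $|k|\sigma\le\lambda$, the system for $(|k|^{1/6}a,|k|^{-1/6}b)$ has coefficients bounded in $L^1(d\tau)$. So the norm $\|\cdot\|_{|k|}$ of any solution changes there by a bounded factor. With Step 1, this proves (i).

3. {\it The decomposition.} Write the mode at $\tau=\tau_1$ as $c_+(k)H_k^++c_-(k)H_k^-$. The coefficients are holomorphic and $O(N^{-\mu})$ on $D_N$. For $k=N$, the mode has $Y=\overline X$, so $|c_+|=|c_-|\asymp N^{-\mu}$. Let $\widetilde H^\pm_k$ equal $H^\pm_k$ for $\ell\ge\tau_1$, continued as an exact solution for $\sigma<\tau_1$. Then $Z_\pm=N^\mu c_\pm e^{\mp ik\tau}\widetilde H_k^\pm$, written in the variables $(a,b)$, satisfy (ii).

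4. {\it The sign.} By symmetry it suffices to treat $\widetilde H_N^+$. Step 1 gives $\im(\bar ab)=\frac\alpha{4N}\big(1+O(\frac1{N\ell})\big)$, which proves (iii) where $N\ell$ is large.

It remains to consider bounded $N\sigma$. As functions of $t=(\frac32N\sigma)^{2/3}$, the pairs $(N^{1/6}a,N^{-1/6}b)$ are precompact in $C_{\rm loc}([0,\infty))$. Every limit $(\tilde a,\tilde b)$ satisfies
\[
\tilde b_{tt}=-t\tilde b,\qquad\tilde a=ic_0\tilde b_t,
\]
with a fixed $c_0>0$. By Step 1, it has $|X|\to1$ and $Y\to0$ as $t\to\infty$, so $t^{1/4}|\tilde b|$ has a fixed positive limit. Therefore $\tilde b$ is a multiple, of fixed nonzero modulus, of $(\mathrm{Ai}\pm i\,\mathrm{Bi})(-t)$. By \cite[(9.11.4)]{DLMF},
\[
(\mathrm{Ai}^2+\mathrm{Bi}^2)(-t)=\pi^{-3/2}\int_0^\infty e^{-ty-y^3/12}y^{-1/2}dy .
\]
Hence $\im(\overline{\tilde a}\,\tilde b)=-\frac{c_0}2\partial_t|\tilde b|^2>0$ for all $t\ge0$. This completes the proof of (iii).
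\end{proof}

\subsection{The entropy kernel}
By Lemma \ref{modes}(i), $|Q^k|\le C(1+|k|)^{1/6-\mu}$, which is integrable. Thus
\[
\chi^\xi=\frac1{2\pi}\int_\R e^{-ik\xi}Q^k\,dk
\]
is bounded and continuous in all variables. We denote its coefficients by $(a^0,b^0)(\theta-\xi,\tau)$. Note that $b^0=\partial_\theta\hat b$, where $\hat b=\int_0^\tau\kappa^{-1}a^0d\tau'$.

\begin{lemma}\label{kernel}
For $0<\tau\le\tau_*$, the functions $a^0(\cdot,\tau)$ and $\hat b(\cdot,\tau)$ are even, nonincreasing on $[0,\infty)$, positive on $(-\tau,\tau)$, and zero elsewhere. If $\la\chi^\xi\ra=0$, then $\nu(q\ge q_*,\,|\theta-\xi|<\tau)=0$.
\end{lemma}

\begin{proof}
The function $v_k=\kappa^{-1/2}a_k$ solves $v_k''+k^2v_k=Vv_k$, with $v_k(0)=v_k'(0)=0$ and
\[
V=\alpha^2+\alpha_\tau=\frac\alpha{(M^2-1)^{3/2}}\Big(\frac{3-\gamma}4M^4-(3-2\gamma)M^2+4\Big)>0 .
\]
For $\tau<\tau_*$, Duhamel's formula gives
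\[
a_k(\tau)=\int_0^\tau\frac{\sin k(\tau-t)}{k(\tau-t)}\,a_k(t)\,\pi_\tau(dt),\qquad\pi_\tau(dt)=\frac{(\tau-t)V(t)v_0(t)}{v_0(\tau)}\,dt .
\]
Taking $k=0$ shows that $\pi_\tau$ is a probability measure. Let $\tau=t_0>t_1>\cdots$ be the Markov chain with these transition probabilities. It tends to zero almost surely, because $\pi_t((0,\epsilon))$ is bounded below for $t\in[2\epsilon,\tau]$. Iterating the formula, we obtain
\[
a_k(\tau)=\mathbb E\prod_{n\ge0}\frac{\sin k(t_n-t_{n+1})}{k(t_n-t_{n+1})}.
\]
So $a^0(\cdot,\tau)$ is a mixture of convolutions of centered uniform laws, and is supported in $[-\tau,\tau]$. Symmetric unimodal laws are closed under convolution (Wintner's theorem), mixtures, and weak limits \cite{DJ}. This gives the monotonicity. Since $t_1$ is arbitrarily small with positive probability, the support is all of $[-\tau,\tau]$, and positivity follows.

At $\tau=\tau_*$, the monotonicity holds by continuity. For $\lambda>0$, the function $\int a^0(x,\tau)e^{\lambda x}dx=a_{-i\lambda}(\tau)$ is nondecreasing in $\tau$, by \eqref{ent}. Letting $\lambda\to\infty$ shows that the support is again the full interval. The assertions on $\hat b$ follow by integration.

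Finally, let $\Sigma=\frac12\int_{|\xi'-\xi|<R}\operatorname{sgn}(\xi'-\xi)\chi^{\xi'}d\xi'$ with $R$ large. With $x=\theta-\xi$, its coefficients are $(\int_0^xa^0,\hat b)$. Hence
\[
\chi^\xi\times\Sigma=rq^2\Big(a^0\hat b-\hat b_x\int_0^xa^0\Big)\ge rq^2a^0\hat b .
\]
If $\la\chi^\xi\ra=0$, the left side has zero mean by \eqref{comm}, which proves the last claim.
\end{proof}

\subsection{Wave packets}
Let $\nu'$ be the restriction of $\nu$ to $\{q_*\le q<1\}$.

\begin{lemma}\label{edge}
If $(q,\theta)\in\operatorname{supp}\nu'$ and $\tau>0$, then $\la\chi^\xi\ra=0$ for $\xi=\theta\pm\tau$.
\end{lemma}

\begin{proof}
Put $x_\pm=\theta\pm\tau-\xi$, viewed as functions of the state. A finite measure on $\R$ has positive upper density at almost every point, with respect to itself. Since $\la\chi^\xi\ra$ is continuous in $\xi$, it suffices to treat $\xi$ such that, for one of the signs and some $\tau_0>0$,
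\begin{equation}\label{dens}
\nu'(|x_\pm|<\delta,\ \tau\ge\tau_0)\ge c\delta\qquad\text{along a sequence }N\to\infty .
\end{equation}

1. {\it The packet.} Define
\[
\Pi=\frac{\delta N^\mu}{\sqrt\pi}\int_{|k-N|<1/(2\tau_1)}e^{-\delta^2(k-N)^2-ik\xi}\,Q^k\,dk,\qquad G(x)=e^{-x^2/(4\delta^2)}\mathbf 1_{\{|x|\le\delta\log N\}} .
\]
If $Z$ is holomorphic and bounded by $1$ on $D_N$, then
\[
\frac\delta{\sqrt\pi}\int_{|k-N|<1/(2\tau_1)}e^{-\delta^2(k-N)^2+ikx}Z(k)\,dk=e^{iNx}G(x)\big(Z(N)+O(N^{-3\eta/2})\big)+O(N^{-10}).
\]
To see this, move the contour to $\im k=x/(2\delta^2)$ if $|x|\le\delta\log N$, and to $\im k=\operatorname{sgn}(x)\log N/(2\delta)$ otherwise. Then use $|Z(k)-Z(N)|\le C\tau_1|k-N|$.

By Lemma \ref{modes}(ii), for $\tau\ge\Delta$ the coefficients of $\Pi$ are
\[
\sum_\pm e^{iNx_\pm}G(x_\pm)\big(Z_\pm(N,\tau)+O(N^{-3\eta/2})\big)+O(N^{-10})
\]
in the norm $\|\cdot\|_N$, and at most one term of the sum is nonzero. Where $\sigma\ge\tau_1$, the error in the small component of $Z_\pm$ has the extra factor $\alpha/N$. Where $\sigma\le\tau_1$, we have $\min(1,\alpha/N)\ge cN^{-\eta}$. In both cases, the $O(N^{-3\eta/2})$ errors preserve the lower bound of Lemma \ref{modes}(iii).

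Set $\omega=r\min(N,\alpha)$ and $G=G(x_+)+G(x_-)$. Let $H=\sqrt\omega\,G$ where $\tau\ge\Delta$, and $H=0$ elsewhere. For $\tau\ge\Delta$, we have $r^2\kappa_N+\kappa_N^{-1}\le C\omega$. For $\tau\le\Delta$, Lemma \ref{modes}(i) gives $\|\Pi\|_N\le C$, so $|[\Pi]|\le C\Delta^{2\mu-1}$ and $|\Pi|^2\le C\Delta^{2\mu-2}$ by \eqref{norms}. By the choice of $\eta$, we conclude that, uniformly on the support of $\nu$,
\begin{equation}\label{pk}
N[\Pi]\ge cH^2-o(N^{-1}),\qquad|\Pi|^2\le CH^2+o(N^{-1}).
\end{equation}

2. {\it Interaction with the kernel.} We claim that, uniformly,
\begin{equation}\label{cross}
|\chi^\xi\times\Pi|\le C\Delta^\mu N^{1/2}H+o(N^{-2})=o(N^{-1})H+o(N^{-2}).
\end{equation}
For $\tau\le\Delta$, the left side is at most $Cr\le C\Delta^{2\mu-1}=o(N^{-2})$. For $\tau\ge\Delta$, only the strips $|x_\pm|\le\Delta$ matter. By symmetry, we consider $|x_+|\le\Delta$.

The kernel vanishes for $x_+\le0$. So in this strip it equals its own $n$-th backward difference in $\theta$ with step $\Delta$. Taking $n>\mu$, we obtain from Lemma \ref{modes}(i)
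\[
\|\chi^\xi\|_{1/\Delta}\le C\int_\R\min(1,|k|\Delta)^n\max\Big(|k|\Delta,\frac1{|k|\Delta}\Big)^{1/6}|k|^{-\mu}dk\le C\Delta^{\mu-1}.
\]
If $\sigma\le\Delta$, then $\omega\ge c/\Delta$. Up to an error $O(N^{-9})$, it follows that
\[
|\chi^\xi\times\Pi|\le C(N\Delta)^{1/6}\Delta^{\mu-1}G\le C\Delta^\mu N^{1/2}H .
\]
If $\sigma\ge\Delta$, let $X^0,Y^0$ be the components of $\chi^\xi$, so that $|X^0|\le C\Delta^{\mu-1}$. Integrating the second equation of \eqref{XY} from the line $x_+=0$ gives $|Y^0|\le C\alpha\Delta^\mu$. Up to the same error,
\[
|\chi^\xi\times\Pi|\le Cr\Big(|X^0|\frac\alpha N+|Y^0|\Big)G\le C\Delta^\mu\omega G\le C\Delta^\mu N^{1/2}H .
\]
This proves \eqref{cross}.

3. {\it Conclusion.} Let $\mathsf h^2=\la H^2\ra$. By \eqref{dens}, $\mathsf h^2\ge c\delta\gg N^{-1}$. From \eqref{comm}, \eqref{pk}, and \eqref{cross},
\[
[\la\Pi\ra]\ge c\,\mathsf h^2/N,\qquad|\la\Pi\ra|\le C\mathsf h,\qquad|\la\chi^\xi\ra\times\la\Pi\ra|=o(\mathsf h/N).
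\]
For $\mathbf a\in\R^2$ and $Q\in\mathbb C^2$, the identity $(Q\times\overline Q)\mathbf a=(\mathbf a\times\overline Q)Q-(\mathbf a\times Q)\overline Q$ gives $|\mathbf a|\,|[Q]|\le|Q|\,|\mathbf a\times Q|$. We apply this with $\mathbf a=\la\chi^\xi\ra$ and $Q=\la\Pi\ra$, and obtain $\la\chi^\xi\ra=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By Proposition \ref{sub}, we may assume that $\nu(0<q<q_*)=0$.

Suppose that $\nu'\ne0$. To each point of its support with $\tau>0$, attach the interval $(\theta-\tau,\theta+\tau)$. By Lemmas \ref{kernel} and \ref{edge}, none of these intervals contains an endpoint of another. Hence distinct points have disjoint intervals. Each such point is therefore isolated in the support and has some mass $\mathsf m>0$.

If $\xi,\xi'$ lie in the interval of this point, then $\chi^\xi$ and $\chi^{\xi'}$ vanish on the rest of $\operatorname{supp}\nu$. Take $\xi=\theta$, and choose $\xi'$ with $b^0(\theta-\xi',\tau)\ne0$. Then $\chi^\xi\times\chi^{\xi'}\ne0$ at the point, and \eqref{comm} gives $\mathsf m=\mathsf m^2$. So $\nu$ is a point mass.

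If $\nu'=0$, then $\nu$ is carried by $\{q=0\}\cup\{q=1\}$, where $T_i=\varpi\e_i$. Relation \eqref{comm} for $T_1,T_2$ gives $\la\varpi^2\ra=\la\varpi\ra^2$, so $q$ is constant.
\end{proof}

\section{Existence and Far Field Behavior of Solutions of {\bf Problem 2}}

\begin{proposition}\label{limit}
Consider solutions of {\rm Problem 3} with $L_n\to\infty$ and $t_n\to t\in[0,1]$. A subsequence converges to a solution of {\rm Problem 2} with parameter $t$. If $q_+=1$ for all $n$, the limit satisfies $\F(+\infty)\le\I$.
\end{proposition}

\begin{proof}
By \eqref{small}, the stream functions are bounded in $H^1_{\rm loc}(\overline\Omega)$. Along a subsequence they converge weakly and almost everywhere, so the factors $P_{t_n}(\psi_n)$ converge almost everywhere. Let $\nu_{x,y}$ be the Young measure of $(q_n,\theta_n)$. By Lemma \ref{murat} and the div-curl lemma \cite{Tartar,Daf}, applied to a countable family that is dense among the admissible entropies in the uniform norm, almost every $\nu_{x,y}$ satisfies the hypotheses of Theorem \ref{reduction}. Hence $q$, $J$, and $T_i$ converge strongly in $L^1_{\rm loc}$. We set $\theta=0$ where the limit has $q\in\{0,1\}$.

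Along a further subsequence, the wall traces of $p$ converge weakly-$*$ to some $p_w$ with $0\le p_w\le P(\psi)$. The functions $\D$ converge locally weakly-$*$ to a finite measure $\mathsf D\ge0$. Equations \eqref{P2a} and \eqref{P2b} now follow from \eqref{P3a}, \eqref{P3b}, \eqref{R1}, and \eqref{small}.

Let $\varphi(x)$ equal $1$ for $x\le x_0$, equal $0$ for $x\ge x_0+1$, and be linear in between. By \eqref{R1}, $\liminf\int\varphi R_1\ge0$. Since $\F^-\to\F_0$, identity \eqref{force} gives
\[
\int_{x_0}^{x_0+1}\F\,dx\ge\F_0-C\int_{-\infty}^{x_0+1}(|f_1'|+|f_2'|)\,dx .
\]
Letting $x_0\to-\infty$ proves \eqref{P2c}. If $q_+=1$, then $\F^+\to\I$, and the same argument with $1-\varphi$ gives $\F(+\infty)\le\I$.
\end{proof}

\begin{proposition}\label{upstream}
For $t>0$, every solution of {\rm Problem 2} gives a solution of {\rm Problem 1} through \eqref{recover}.
\end{proposition}

\begin{proof}
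Only (d) remains. Let $\mathsf z=\partial_yh(\psi)=rw_1/j(\bar q)$, so that $\int\mathsf z\,dy=1$. Define
\[
\mathcal M=Prw_2^2+(p-p_0)(1-\mathsf z),\qquad\mathcal L=Prw_1(w_1-\bar q)+p-p_0 .
\]
Then $\int\mathcal L\,dy=\F-\F_0-p_0(d-1)$. Moreover,
\[
\mathcal E:=\mathcal M-\mathcal L=Pr\big(w_2^2+w_1(q-w_1)+w_1\Gamma(q,\bar q)\big),
\]
and all three terms are nonnegative by \eqref{Gamma}.

Let $\phi=e^{-\eta|x-x_0|}$. By a cutoff argument, we may test \eqref{P2b}, $i=2$, with $\phi\,(y-h(\psi))$. We have $F_2\cdot\nabla(y-h(\psi))=\mathcal M+p_0(1-\mathsf z)$. On the walls, $y-h(\psi)$ equals $f_1$ or $f_2-1$. Hence, as $x_0\to-\infty$,
\[
\int\phi\mathcal M\le C\eta\int\phi\,r|w_1w_2|+o(1)\le\frac12\int\phi\mathcal E+C\eta+o(1).
\]
By \eqref{P2c}, $\int\phi\mathcal L\ge-o(1)$. Thus $\limsup\int\phi\mathcal E\le C\eta$ for every $\eta>0$, and the translates of $\mathcal E$ tend to zero in $L^1$ on bounded sets.

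By \eqref{Gamma}, $|\mathsf z(\mathsf z-1)|\le C\sqrt{\mathcal E}$. Since $\int(\mathsf z-1)^2dy=\int\mathsf z(\mathsf z-1)\,dy+d-1$, the translates of $\mathsf z$ tend to $1$. Consequently $h(\psi)\to y$ and $w\to(q_0(y),0)$ locally in measure. This proves (d).
\end{proof}

\begin{proposition}\label{down}
Let $t>0$ and $d_+:=d(+\infty)\ge1$. If a solution of {\rm Problem 2} satisfies $\F(+\infty)\le\I$, then $\liminf_{R\to\infty}R^{-1}|\{q>q_*\}\cap\{0<x<R\}|>0$.
\end{proposition}

\begin{proof}
Suppose that the ratio tends to zero along $R_n\to\infty$. Along a subsequence, the distributions of $(\psi,w)$ under $R_n^{-1}dx\,dy$ on $\{0<x<R_n\}$ converge to a measure $\mathfrak n$ of mass $d_+$, carried by $\{q\le q_*\}$. We may also assume that the averages of $p_w|_{W_2}$ over $(0,R_n)$ converge to a number $p_\infty$.

Test \eqref{P2b}, $i=2$, with $y-f_1(+\infty)$ and with $K(\psi)$, each multiplied by a cutoff for $(0,R_n)$, where $K\in C^1$ and $K(0)=0$. Together with \eqref{P2a}, this gives
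\[
\int(Prw_2^2+p)\,d\mathfrak n=p_\infty d_+,\qquad\int pK'rw_1\,d\mathfrak n=p_\infty K(m),\qquad\int K'rw_1\,d\mathfrak n=K(m).
\]
Since $p\le P(\psi)$, the last two identities imply $p_\infty\le\min P$.

For $\tilde p\in[p_0,\min P)$, define $\tilde q(\psi)\in(0,\bar q(\psi)]$ by $P\varpi(\tilde q)=\tilde p$. Write $\tilde\varpi=\varpi(\tilde q)$ and $\tilde\jmath=j(\tilde q)$, and take $K'=1/\tilde\jmath$. Then
\begin{equation}\label{virial}
\int\widetilde{\mathcal M}\,d\mathfrak n=(p_\infty-\tilde p)(d_+-K(m)),\qquad\widetilde{\mathcal M}:=Prw_2^2+(p-\tilde p)\Big(1-\frac{rw_1}{\tilde\jmath}\Big).
\end{equation}
On $[0,q_*]$ we have $\tilde\varpi-\varpi\le\int_0^qj\le c_1rq^2$ for some $c_1<1$. Also $1-\cos\theta\le\sin^2\theta$. Hence, with $\theta=0$ at $q=0$,
\[
\widetilde{\mathcal M}/P\ge(1-c_1)rw_2^2+\frac{\cos\theta}{j(q_*)}(\varpi-\tilde\varpi)(\tilde\jmath-j),
\]
and both terms are nonnegative for $q\le q_*$.

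If $p_\infty\le p_0$, take $\tilde p=p_0$. Then $K(m)=1$, and the right side of the identity in \eqref{virial} is nonpositive. If $p_\infty>p_0$, let $\tilde p\uparrow p_\infty$. That right side is then at most $(p_\infty-\tilde p)d_+\to0$. In both cases, $w=(q,0)$ with $q\le\bar q<q_\sharp$, $\mathfrak n$-almost everywhere. By \eqref{sharp},
\[
\F(+\infty)-\I=\int P\big(\varpi-(1-q)j\big)\,d\mathfrak n>0,
\]
which is a contradiction.
\end{proof}

\section{The Critical Mass Flux and the Proof of Theorem \ref{main}}

Let $\mathcal C$ be the set of $t\in[0,1]$ that are limits of sequences $t_n$ for which Problem 3 is solvable with $t=t_n$, $q_+=1$, and $L=L_n\to\infty$. A diagonal argument shows that $\mathcal C$ is closed. By Proposition \ref{limit}, for each $t\in\mathcal C$ there is a solution of Problem 2 with
\begin{equation}\label{both}
\F(-\infty)\ge\F_0,\qquad\F(+\infty)\le\I .
\end{equation}

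We claim that $0\notin\mathcal C$. For $t=0$ we have $m=0$, so $\psi=0$, $J=0$, and $F_i=p\e_i$. By \eqref{P2b}, $p$ is a nondecreasing function of $x$ alone. Since $\F=pd$ and $\F_0=p_0$, we get $\F(+\infty)\ge p_0d_+>0=\I$, contrary to \eqref{both}. Therefore
\[
t_*:=\min(\mathcal C\cup\{1\})>0 .
\]

1. {\it Proof of {\rm(i)}.} Let $t_0\in(0,t_*]$, and apply Proposition \ref{exist} for each $L$. If the first alternative occurs infinitely often, Proposition \ref{limit} gives a solution of Problem 2 with parameter $t_0$. Otherwise, the second alternative gives a point $t\in\mathcal C$ with $t\le t_0\le t_*$. Then $t=t_0$, and we again have a solution. Proposition \ref{upstream} turns it into a solution of Problem 1.

2. {\it Proof of {\rm(ii)} and {\rm(iii)}.} If $t_*<1$, then $t_*\in\mathcal C$. The assertions follow from \eqref{both} and Propositions \ref{upstream} and \ref{down}.

3. {\it Proof of {\rm(iv)}.} If $t\in\mathcal C$, then \eqref{Fprime} and \eqref{both} show that \eqref{crit} fails for $U_t$. By \eqref{sharp}, its left side for $U_t$ equals
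\[
p_0\int_0^1\Big(1-\frac{2\gamma}{\gamma-1}\,\frac{tq_0}{1+tq_0}\Big)dy,
\]
which decreases in $t$. Its right side is nondecreasing in $t$. So if \eqref{crit} holds for $U$, then $\mathcal C$ is empty and $t_*=1$.

Finally, every solution satisfies $m=\int rw_1\,dy\le j(q_*)d(x)$ for almost every $x$. If $\inf d<d_*$, there is thus no solution for $t=1$, and (i) gives $t_*<1$. \qed

\begin{thebibliography}{99}
\bibitem{Bers} L. Bers, \emph{Mathematical Aspects of Subsonic and Transonic Gas Dynamics}, Wiley, 1958.
\bibitem{CCF} G.-Q. Chen, J. Chen, and M. Feldman, Transonic nozzle flows and free boundary problems for the full Euler equations, J. Math. Pures Appl. 88 (2007).
\bibitem{CDSW} G.-Q. Chen, C. M. Dafermos, M. Slemrod, and D. Wang, On two-dimensional sonic-subsonic flow, Comm. Math. Phys. 271 (2007).
\bibitem{CDX} G.-Q. Chen, X. Deng, and W. Xiang, Global steady subsonic flows through infinitely long nozzles for the full Euler equations, SIAM J. Math. Anal. 44 (2012); arXiv:1201.0291.
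\bibitem{CGS} G.-Q. Chen, T. P. Giron, and S. M. Schulz, The Morawetz problem for supersonic flow with cavitation, arXiv:2401.17524.
\bibitem{CHW} G.-Q. Chen, F.-M. Huang, and T.-Y. Wang, Subsonic-sonic limit of approximate solutions to multidimensional steady Euler equations, Arch. Ration. Mech. Anal. 219 (2016).
\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang, and W. Xiang, Steady Euler flows with large vorticity and characteristic discontinuities in arbitrary infinitely long nozzles, Adv. Math. 346 (2019).
\bibitem{CL} G.-Q. Chen and P. G. LeFloch, Compressible Euler equations with general pressure law, Arch. Ration. Mech. Anal. 153 (2000).
\bibitem{CSW} G.-Q. Chen, M. Slemrod, and D. Wang, Vanishing viscosity method for transonic flow, Arch. Ration. Mech. Anal. 189 (2008).
\bibitem{CDY} J. Chen, X. Deng, and X. You, Steady Euler flows with contact discontinuities in infinitely long nozzles, arXiv:2607.04804.
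\bibitem{Daf} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
\bibitem{DJ} S. Dharmadhikari and K. Joag-Dev, \emph{Unimodality, Convexity, and Applications}, Academic Press, 1988.
\bibitem{DiP} R. J. DiPerna, Convergence of approximate solutions to conservation laws, Arch. Ration. Mech. Anal. 82 (1983).
\bibitem{DXX} L. Du, C. Xie, and Z. Xin, Steady subsonic ideal flows through an infinitely long nozzle with large vorticity, Comm. Math. Phys. 328 (2014).
\bibitem{LPS} P.-L. Lions, B. Perthame, and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, Comm. Pure Appl. Math. 49 (1996).
\bibitem{M85} C. S. Morawetz, On a weak solution for a transonic flow problem, Comm. Pure Appl. Math. 38 (1985).
\bibitem{M95} C. S. Morawetz, On steady transonic flow by compensated compactness, Methods Appl. Anal. 2 (1995).
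\bibitem{MP} M. Munk and R. Prim, On the multiplicity of steady gas flows having the same streamline pattern, Proc. Nat. Acad. Sci. USA 33 (1947).
\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Tartar} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}, Pitman, 1979.
\bibitem{WX} C. Wang and Z. Xin, Smooth transonic flows in de Laval nozzles, arXiv:1304.2473.
\bibitem{XX} C. Xie and Z. Xin, Existence of global steady subsonic Euler flows through infinitely long nozzles, SIAM J. Math. Anal. 42 (2010).
\end{thebibliography}

\end{document}
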